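\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\un}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\MLSI}{\mathrm{MLSI}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
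\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Failure of Tensorization for Curvature Bounds and Entropy Decay]{Failure of Tensorization for Curvature Bounds and Entropy Decay of Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on the intertwining curvature of Münch, Wirth and Zhang, we show that neither positive curvature nor the modified logarithmic Sobolev inequality implies the complete modified logarithmic Sobolev inequality with any positive constant. The counterexample is a primitive tracially symmetric quantum Markov semigroup on the von Neumann algebra of the free group on two generators. Its intertwining, entropic and Bakry--Émery curvatures are at least $\frac12-\epsilon$ and its relative entropy decays at rate at least $1-\epsilon$, but in the presence of an $n$-dimensional reference system the rate drops to $O((\log\log n)^2/\log n)$. A second semigroup with the same defect is hypercontractive. We also prove that curvature bounds do not tensorize in finite dimensions: the product of two primitive semigroups on a matrix algebra, both of intertwining curvature at least $1$, can have arbitrarily negative entropic and Bakry--Émery curvature.
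\end{abstract}

\maketitle

\section{Introduction}

Ricci curvature bounds and logarithmic Sobolev inequalities owe much of their usefulness to tensorization. If two classical Markov semigroups satisfy the Bakry--Émery condition \cite{BE85} or a modified logarithmic Sobolev inequality (MLSI), then their product does too, with the same constant. The entropic curvature of finite Markov chains behaves in the same way \cite{EM12}.

The classical proofs condition on one of the two factors, which is impossible for entangled states. The noncommutative theory has therefore developed in two versions. The \emph{plain} version consists of the MLSI and of the entropic curvature bounds of Carlen and Maas \cite{CM17,CM20}. The \emph{complete} version asks for the same inequalities for all amplifications $\id_{M_n(\IC)}\otimes P_t$, uniformly in $n$. It was introduced in order to restore tensorization, by Gao, Junge and LaRacuente \cite{GJL20} for the MLSI and by Wirth and Zhang \cite{WZ21} for gradient estimates. The complete MLSI has since been established for all symmetric semigroups on matrix algebras \cite{GR22}, for heat semigroups on compact manifolds \cite{BGJ22} and for many semigroups on group von Neumann algebras \cite{WZ21,BGJ23}; see also \cite{GJLL25}. The two optimal constants can differ \cite{BGJ22}. To our knowledge, however, it has remained open whether a semigroup can satisfy the MLSI without satisfying any complete MLSI, and whether plain curvature bounds tensorize.

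In this article we settle both questions. We start from the intertwining curvature of Münch, Wirth and Zhang \cite{MWZ24}, which is a lower bound for both entropic and Bakry--Émery curvature, so that a counterexample with positive intertwining curvature applies to all three notions.

Our main result (Theorem \ref{thm:main}) concerns the von Neumann algebra of the free group $\IF_2$. For every $\epsilon>0$ we construct on it a primitive tracially symmetric semigroup with bounded generator and intertwining curvature at least $\frac12-\epsilon$, for which the optimal MLSI constants $\alpha_n$ of the amplifications satisfy
\begin{equation*}
\alpha_1\geq 1-\epsilon,\qquad \alpha_n=O\left(\frac{(\log\log n)^2}{\log n}\right).
\end{equation*}
Thus the MLSI does not imply the complete MLSI, and a semigroup can satisfy an MLSI while its tensor square satisfies none (Corollary \ref{cor:square}). Hypercontractivity and exponential convergence from $L^1$ to $L^\infty$ do not imply the complete MLSI either (Theorem \ref{thm:hyper}).

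For curvature bounds, tensorization fails already in finite dimensions and for primitive factors. Two semigroups on a matrix algebra can both have intertwining curvature at least $1$ while their product has arbitrarily negative entropic and Bakry--Émery curvature (Theorem \ref{thm:matrix}).

Both constructions use \emph{randomizing maps}, which send every state to a state uniformly close to the trace. Hayden, Leung, Shor and Winter \cite{HLSW04} observed that such maps need not destroy correlations with a reference system. We show that jumping by a randomizing map always produces intertwining curvature close to $\frac12$ or better, and that on the free group a randomizing map can retain all but a vanishing fraction of the correlations. The randomizing property is obtained from Haagerup's inequality \cite{Haa79}; inequalities of this type were used before to control output entropies in \cite{BC18,CY22}.

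\subsection{Overview of plain and complete estimates}

Table \ref{tab:overview} summarizes the resulting picture for tracially symmetric semigroups.

\begin{table}[!htbp]
\begin{center}
\caption{Does a positive plain constant imply a positive complete constant?}
\label{tab:overview}
\begin{tabular}{c|c|c}
 & Matrix algebras & Finite von Neumann algebras\\
\hline
Spectral gap & yes & yes\\
\hline
MLSI & yes \cite{GR22} & no (Theorem \ref{thm:main})\\
\hline
Entropic curvature & no (Theorem \ref{thm:matrix}) & no\\
\hline
Bakry--Émery curvature & no (Theorem \ref{thm:matrix}) & no\\
\hline
Intertwining curvature & no (Theorem \ref{thm:matrix}) & no
\end{tabular}
\end{center}
\end{table}

In view of \cite{GR22}, a symmetric semigroup without complete MLSI has to be infinite-dimensional. Two quantitative questions are not decided here. We do not know whether the plain and complete MLSI constants are comparable up to a universal factor on matrix algebras or on graphs. Nor do we know whether the MLSI tensorizes when both factors are required to be primitive.

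\subsection{Plan of the paper}

In Section \ref{sec:randomizing} we fix the setting and prove the intertwining curvature bound for randomizing maps (Theorem \ref{thm:randomizing}). In Section \ref{sec:free} we build a length function on $\IF_2$ from random representations of small dimension (Lemma \ref{lem:representations}) and show that the associated semigroups have no complete MLSI (Theorems \ref{thm:hyper} and \ref{thm:main}). Section \ref{sec:matrix}, which is independent of Section \ref{sec:free}, treats matrix algebras. There we find a negatively curved weighted graph inside an amplification of a positively curved semigroup (Lemma \ref{lem:negative}) and deduce the failure of tensorization (Theorem \ref{thm:matrix}).

\section{Intertwining curvature for randomizing maps}\label{sec:randomizing}

In this section we recall the entropy and curvature conditions under discussion and verify them for semigroups that jump by a randomizing map.

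Let $\cM$ be a von Neumann algebra with a faithful normal tracial state. All tracial states are denoted by $\tau$, and we also write $\tau$ for the map $A\mapsto\tau(A)\un$. The norm of $L^p(\cM,\tau)$ is $\norm{\cdot}_p$. A \emph{density} is a positive $\rho\in L^1(\cM,\tau)$ with $\tau(\rho)=1$, and $D(\rho\Vert\sigma)=\tau(\rho(\log\rho-\log\sigma))$ is the relative entropy.

A \emph{quantum Markov semigroup} is a weak$^\ast$ continuous semigroup $P_t=e^{-t\cL}$ of normal unital completely positive maps on $\cM$. All our semigroups are \emph{tracially symmetric}, meaning that $\tau(P_t(A)B)=\tau(AP_t(B))$ for $A,B\in\cM$. Let $E$ be the trace-preserving conditional expectation onto the fixed-point algebra. The semigroup is \emph{primitive} if $E=\tau$.

\begin{definition}
The semigroup $(P_t)$ satisfies $\MLSI(\alpha)$ if
\begin{equation*}
D(P_t\rho\Vert E\rho)\leq e^{-\alpha t}D(\rho\Vert E\rho)
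\end{equation*}
for all densities $\rho$ and $t\geq0$. We write $\alpha_n(P)$ for the optimal constant of $(\id\otimes P_t)$ on $M_n(\IC)\otimes\cM$. The semigroup satisfies the \emph{complete MLSI} if $\inf_n\alpha_n(P)>0$.
\end{definition}

This is the integrated form of the inequality $\alpha D(\rho\Vert E\rho)\leq\tau(\cL(\rho)\log\rho)$. Restricting to densities supported in a corner shows that $\alpha_n(P)$ is non-increasing in $n$.

We need curvature only for bounded generators. By a \emph{jump map} we mean a normal completely positive map $\Phi$ on $\cM$, not necessarily unital, such that $\tau(\Phi(A)B)=\tau(A\Phi(B))$. Then
\begin{equation*}
\cL_\Phi(A)=\frac12(ZA+AZ)-\Phi(A),\qquad Z=\Phi(\un),
\end{equation*}
generates a tracially symmetric quantum Markov semigroup. Its first-order differential calculus can be described as follows. On the algebraic tensor product $\cM\otimes\cM$, with the bimodule structure $A'(A\otimes B)B'=A'A\otimes BB'$, put
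\begin{equation*}
(A\otimes B\vert A'\otimes B')=\frac12B^\ast\Phi(A^\ast A')B',\qquad \cJ(A\otimes B)=-B^\ast\otimes A^\ast,\qquad \partial A=A\otimes\un-\un\otimes A.
\end{equation*}
The form $(\cdot\vert\cdot)$ is positive, $\partial$ is a derivation with $\cJ\partial A=\partial A^\ast$, and $(\partial A\vert\partial B)$ is the carré du champ
\begin{equation*}
\Gamma(A,B)=\frac12\left(\cL_\Phi(A)^\ast B+A^\ast\cL_\Phi(B)-\cL_\Phi(A^\ast B)\right).
\end{equation*}
Let $F$ be the sub-bimodule spanned by the elements $(\partial A)B$, and let $\cH$ be its separation and completion for $\norm\xi^2=\tau((\xi\vert\xi))$. The module actions extend to $\cH$, the map $\cJ$ is an anti-unitary involution because $\Phi$ is symmetric, and $(\cdot\vert\cdot)$ extends to a continuous $L^1$-valued form.

Given an operator mean function $\Lambda$ and a positive invertible $\rho\in\cM$, let $\norm\xi_{\Lambda,\rho}^2=\langle\xi,\Lambda(L(\rho),R(\rho))\xi\rangle$, where $L$ and $R$ denote the left and right action on $\cH$. If $\rho=\sum_i\lambda_ip_i$ for finitely many projections $p_i$ with sum $\un$, then
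\begin{equation}\label{eq:weighted_norm}
\norm\xi_{\Lambda,\rho}^2=\sum_{i,j}\Lambda(\lambda_i,\lambda_j)\norm{p_i\xi p_j}^2.
\end{equation}

\begin{definition}
Let $K\in\IR$, $\cL=\cL_\Phi$ and $P_t=e^{-t\cL}$.
\begin{enumerate}[(a)]
\item The gradient estimate $\GE_\Lambda(K,\infty)$ holds if $\norm{\partial P_tA}_{\Lambda,\rho}^2\leq e^{-2Kt}\norm{\partial A}_{\Lambda,P_t\rho}^2$ for all self-adjoint $A\in\cM$, positive invertible $\rho\in\cM$ and $t\geq0$.
\item The \emph{intertwining curvature} is at least $K$ if there is a bounded operator $\vec\cL$ on $\cH$ with $\vec\cL\partial=\partial\cL$, $\vec\cL\cJ=\cJ\vec\cL$ and
\begin{equation}\label{eq:Bochner}
(\vec\cL\xi\vert\xi)+(\xi\vert\vec\cL\xi)-\cL((\xi\vert\xi))\geq2K(\xi\vert\xi),\qquad\xi\in\cH.
\end{equation}
\end{enumerate}
\end{definition}

For the logarithmic mean, (a) is the entropic curvature bound, and for the arithmetic mean it is the Bakry--Émery bound on self-adjoint elements. On matrix algebras, (b) is the $\Gamma_2$-form of the definition in \cite[Section 3]{MWZ24}. With $\vec P_t=e^{-t\vec\cL}$, differentiation of $s\mapsto P_s((\vec P_{t-s}\xi\vert\vec P_{t-s}\xi))$ turns \eqref{eq:Bochner} into $(\vec P_t\xi\vert\vec P_t\xi)\leq e^{-2Kt}P_t((\xi\vert\xi))$. By \cite[Theorem 2]{WZ21}, condition (b) therefore implies $\GE_\Lambda(K,\infty)$ for every $\Lambda$.

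\begin{definition}
A jump map $\Phi$ is \emph{$\epsilon$-randomizing} if
\begin{equation*}
(1-\epsilon)\tau(A)\un\leq\Phi(A)\leq(1+\epsilon)\tau(A)\un\qquad\text{for all positive }A\in\cM.
\end{equation*}
\end{definition}

No such inequality is required of the amplifications of $\Phi$. Splitting into positive and negative parts gives $\norm{\Phi(A)-\tau(A)\un}_\infty\leq\epsilon\norm A_1$ for self-adjoint $A$, and the same bound with $2\epsilon$ for all $A$.

The map $\tau$ itself gives the depolarizing semigroup, whose intertwining curvature on $M_n(\IC)$ is $\frac12+\frac1{n+1}$ by \cite[Section 3.1]{MWZ24}. The dimension-free part of this bound survives randomizing perturbations.

\begin{theorem}\label{thm:randomizing}
If $\Phi$ is an $\epsilon$-randomizing jump map with $0<\epsilon\leq\frac1{21}$, then the semigroup generated by $\cL_\Phi$ is primitive and has intertwining curvature at least $\frac12-21\epsilon$.
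\end{theorem}

\begin{proof}
Put $\Phi_0=\Phi-\tau$ and $Z_0=Z-\un$, so that $\norm{\Phi_0(A)}_\infty\leq2\epsilon\norm A_2$ and $\norm{Z_0}_\infty\leq\epsilon$. The upper bound on $\Phi$ gives
\begin{equation}\label{eq:elementary}
(A\otimes B\vert A\otimes B)\leq\norm A_2^2\,B^\ast B.
\end{equation}
For $\xi\in F$ we abbreviate $\Theta=(\xi\vert\xi)+\norm\xi^2\un$.

We first construct a left inverse of $\partial$ that is controlled by $\Theta$. Let $r(\xi)=2(\un\otimes\un\vert\xi)\in\cM$. The Cauchy--Schwarz inequality for $\cM$-valued inner products gives $r(\xi)^\ast r(\xi)\leq4(\xi\vert\xi)$. The map $Q(A)=ZA-\Phi_0(A)$ is within $3\epsilon$ of the identity, both on $\cM$ and on $L^2(\cM,\tau)$. Hence
\begin{equation*}
X(\xi)=-Q^{-1}(r(\xi))\in\cM
\end{equation*}
is well-defined and $\norm{X(\xi)}_2\leq3\norm\xi$. If $\tau(A)=0$, then $r(\partial A)=\Phi(A)-ZA=-Q(A)$, so that $X(\partial A)=A$. In particular, the semigroup is primitive. From $X(\xi)=Z^{-1}(\Phi_0(X(\xi))-r(\xi))$ we obtain
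\begin{equation}\label{eq:X}
X(\xi)^\ast X(\xi)\leq\frac2{(1-\epsilon)^2}\left(36\epsilon^2\norm\xi^2\un+4(\xi\vert\xi)\right)\leq10\,\Theta.
\end{equation}

Now define linear maps on $F$ by
\begin{equation*}
T_0\xi=(\partial Z)X(\xi)-\partial\Phi(X(\xi)),\qquad T=\frac12(T_0+\cJ T_0\cJ),\qquad \vec\cL\xi=\frac12(Z\xi+\xi Z)+T\xi.
\end{equation*}
By construction, $\vec\cL$ commutes with $\cJ$. For $\tau(A)=0$ the Leibniz rule gives
\begin{equation*}
\vec\cL\partial A=\frac12\left(Z\partial A+(\partial A)Z+(\partial Z)A+A\partial Z\right)-\partial\Phi(A)=\partial\cL_\Phi(A),
\end{equation*}
and for $A=\un$ both sides vanish.

To estimate $T$, write $X=X(\xi)$ and $Y=X(\cJ\xi)^\ast$, so that $\norm Y_2\leq3\norm\xi$. Then
\begin{align*}
2T\xi&=Z_0\otimes X-\un\otimes Z_0X+YZ_0\otimes\un-Y\otimes Z_0\\
&\quad-\Phi_0(X)\otimes\un+\un\otimes\Phi_0(X)-\Phi_0(Y)\otimes\un+\un\otimes\Phi_0(Y).
\end{align*}
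By \eqref{eq:elementary} and \eqref{eq:X}, each tensor $\zeta$ in the first line satisfies $(\zeta\vert\zeta)\leq10\epsilon^2\Theta$, and each one in the second line satisfies $(\zeta\vert\zeta)\leq36\epsilon^2\Theta$. Thus
\begin{equation*}
(T\xi\vert T\xi)\leq\frac84(4\cdot10+4\cdot36)\epsilon^2\Theta\leq(20\epsilon)^2\Theta.
\end{equation*}
Taking traces shows that $\vec\cL$ induces a bounded operator on $\cH$. Moreover,
\begin{equation*}
(T\xi\vert\xi)+(\xi\vert T\xi)\geq-20\epsilon(\xi\vert\xi)-\frac1{20\epsilon}(T\xi\vert T\xi)\geq-20\epsilon(\xi\vert\xi)-20\epsilon\,\Theta.
\end{equation*}

In \eqref{eq:Bochner}, the right multiplication by $Z$ cancels the anticommutator in $\cL_\Phi$. Since $Z\geq(1-\epsilon)\un$ and $\Phi((\xi\vert\xi))\geq(1-\epsilon)\norm\xi^2\un$, we are left with
\begin{align*}
(\vec\cL\xi\vert\xi)+(\xi\vert\vec\cL\xi)-\cL_\Phi((\xi\vert\xi))&=(\xi\vert Z\xi)+\Phi((\xi\vert\xi))+(T\xi\vert\xi)+(\xi\vert T\xi)\\
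&\geq(1-21\epsilon)\Theta-20\epsilon(\xi\vert\xi)\\
&\geq(1-41\epsilon)(\xi\vert\xi).
\end{align*}
This inequality extends from $F$ to $\cH$ by continuity.
\end{proof}

Positive entropic curvature implies an MLSI. For unital randomizing maps there is also a direct argument with a better constant.

\begin{lemma}\label{lem:MLSI}
If $\Phi$ is a unital $\epsilon$-randomizing jump map with $0<\epsilon\leq\frac1{21}$, then $P_t=e^{-t(\id-\Phi)}$ satisfies $\MLSI(1-2\epsilon^2)$.
\end{lemma}

\begin{proof}
For a density $\rho$, the bound $\log x\leq x-1$ and Pinsker's inequality give
\begin{equation*}
D(\Phi(\rho)\Vert\un)\leq\norm{\Phi(\rho-\un)}_2^2\leq\epsilon^2\norm{\rho-\un}_1^2\leq2\epsilon^2D(\rho\Vert\un).
\end{equation*}
The claim follows by iterating this estimate and applying convexity of the entropy to $P_t\rho=e^{-t}\sum_{r\geq0}\frac{t^r}{r!}\Phi^r(\rho)$.
\end{proof}

\section{Entropy decay for semigroups on the free group factor}\label{sec:free}

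In this section we construct the semigroups without complete MLSI. They are Fourier multipliers for a length function that grows logarithmically. This growth is enough for Haagerup's inequality to control all densities in the algebra itself. At the same time the length function is built from representations of very small dimension, which limits the entropy that the semigroup can produce on suitable matrix-valued densities.

Let $\IF_2$ be the free group with generators $a,b$ and word length $\abs\cdot$. Throughout the section, $\cM$ is the von Neumann algebra generated by the left regular representation $\lambda$, with the trace $\tau(\lambda(g))=\delta_{g,e}$. We use two facts from \cite{Haa79}. First, if $\phi$ is a positive definite function with $\phi(e)=1$, then $\lambda(g)\mapsto\phi(g)\lambda(g)$ extends to a normal unital completely positive map on $\cM$. It is tracially symmetric if $\phi$ is real. Second, one has \emph{Haagerup's inequality}
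\begin{equation}\label{eq:Haagerup}
\Big\lVert\sum_{\abs g=r}c_g\lambda(g)\Big\rVert_\infty\leq(1+r)\Big(\sum_{\abs g=r}\abs{c_g}^2\Big)^{1/2}.
\end{equation}

\subsection{A length function from small representations}

The representations in the next lemma detect all words in a range of lengths, although their dimension is only polynomial in these lengths.

\begin{lemma}\label{lem:representations}
For every $j\geq1$ there are an orthogonal representation $U_j$ of $\IF_2$ of dimension $2^{6j+11}$ and a unit vector $v_j$ such that $\phi_j(g)=\langle v_j,U_j(g)v_j\rangle$ satisfies
\begin{enumerate}[(a)]
\item $1-\phi_j(g)\leq8\cdot2^{-j}\abs g$ for all $g\in\IF_2$,
\item $\phi_j(g)\leq\frac34$ whenever $2^{j-1}\leq\abs g\leq4^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=2^{-j}$, $R=4^j$ and $q=16R^2$. For $s\in\{a,b\}$ choose a uniformly random permutation $\sigma_s$ of $\{1,\dots,q\}$ and random signs $\omega_s(1),\dots,\omega_s(q)$ that equal $-1$ with probability $\delta$, all independently. The signed permutation matrices $U(s)e_x=\omega_s(x)e_{\sigma_s(x)}$ define a representation $U$ on $\IR^q$. Let $v=q^{-1/2}\sum_xe_x$ and $\chi(g)=\langle v,U(g)v\rangle$.

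Write $g=s_r\cdots s_1$ as a reduced word in $a^{\pm1},b^{\pm1}$. Applying the letters successively to a point $x_0$ produces a path $x_0,\dots,x_r$, and each step picks up one of the signs. The number $\chi(g)$ is the average over $x_0$ of the product of these $r$ signs. The product is negative only if some factor is, and each map $x_0\mapsto x_{i-1}$ is a bijection. Therefore
\begin{equation}\label{eq:subadditive}
1-\chi(g)\leq\sum_{i=1}^r(1-\chi(s_i))\leq\abs g\,(2-\chi(a)-\chi(b)).
\end{equation}
The factor $2-\chi(a)-\chi(b)$ is non-negative and has expectation $4\delta$.

Now let $2^{j-1}\leq r\leq R$, fix $x_0$, and reveal the permutations along the path one step at a time. Suppose that $x_0,\dots,x_{i-1}$ are distinct. As the word is reduced, the image of $x_{i-1}$ under $s_i$ has not yet been revealed, so $x_i$ is uniformly distributed on a set of at least $q-R$ points. Hence the path intersects itself with probability at most $R^2/(q-R)\leq\frac1{15}$. If it does not, then it picks up $r$ distinct, independent signs. It follows that
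\begin{equation*}
\mathbb E\chi(g)\leq(1-2\delta)^r+\frac1{15}\leq\frac1e+\frac1{15}<\frac12.
\end{equation*}

Let $\phi_j$ be the average of $128R$ independent copies of $\chi$. It is the coefficient of a unit vector in the direct sum of the corresponding representations, which has dimension $128Rq=2^{6j+11}$. By \eqref{eq:subadditive} and Markov's inequality, (a) holds with probability at least $\frac12$. By Hoeffding's inequality, (b) fails for a given $g$ with probability at most $e^{-128R/32}=e^{-4R}$. There are at most $2\cdot3^R$ words to consider, and $2\cdot3^Re^{-4R}<\frac12$. Thus (a) and (b) hold simultaneously with positive probability.
\end{proof}

Fix such functions $\phi_j$ and define
\begin{equation*}
\psi(g)=6\sum_{j=1}^\infty(1-\phi_j(g)).
\end{equation*}
The series converges by (a). Each function $e^{-6t(1-\phi_j)}$ is real and positive definite, and hence so is $e^{-t\psi}$. Therefore
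\begin{equation*}
S_t\lambda(g)=e^{-t\psi(g)}\lambda(g)
\end{equation*}
defines a tracially symmetric quantum Markov semigroup on $\cM$.

\begin{lemma}\label{lem:ultra}
One has $\psi(g)\geq\log(1+\abs g)$ for all $g\in\IF_2$. Moreover,
\begin{equation*}
\norm{S_t-\tau}_{L^2\to L^\infty}\leq2^{2-t}\quad(t\geq2),\qquad\norm{S_t-\tau}_{L^1\to L^\infty}\leq2^{4-t}\quad(t\geq4).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\abs g=r\geq1$. Part (b) of Lemma \ref{lem:representations} applies to all positive integers $j$ in $[\log_4r,\,2\log_4r+1]$. There are at least $\lfloor\log_4r\rfloor+1\geq\log_4(1+r)$ of them, so $\psi(g)\geq\frac32\log_4(1+r)\geq\log(1+r)$.

For $A\in L^2(\cM,\tau)$ let $A_r$ be the part of its Fourier series supported on words of length $r$. By \eqref{eq:Haagerup} and the Cauchy--Schwarz inequality, for $t\geq2$,
\begin{equation*}
\norm{S_tA-\tau(A)\un}_\infty\leq\sum_{r\geq1}(1+r)^{1-t}\norm{A_r}_2\leq2^{2-t}\Big(\sum_{r\geq1}(1+r)^{-2}\Big)^{1/2}\norm A_2\leq2^{2-t}\norm A_2.
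\end{equation*}
By symmetry the same bound holds from $L^1$ to $L^2$. The last claim follows from $S_t-\tau=(S_{t/2}-\tau)^2$.
\end{proof}

\subsection{Entropy production in the presence of a reference system}

A \emph{correlation matrix} is a positive semi-definite matrix $C\in M_N(\IC)$ with unit diagonal. We write $h(C)$ for the von Neumann entropy of $C/N$, so that
\begin{equation*}
\tau(C\log C)=\log N-h(C),\qquad h(C)\leq\log\operatorname{rank}C.
\end{equation*}
The entrywise product is denoted by $\circ$.

\begin{lemma}\label{lem:correlation}
Let $C,C'\in M_N(\IC)$ be correlation matrices and $u,\eta\geq0$.
\begin{enumerate}[(a)]
\item One has $h(C\circ C')\leq h(C)+h(C')$.
\item The matrix $C_u$ with entries $e^{-u(1-C_{xy})}$ satisfies $h(C_u)\leq u\,h(C)+(1+u)\log2$.
\item If all entries of $C$ are real and at least $1-\eta$, then $h(C)\leq\log2+\eta\log N$.
\end{enumerate}
\end{lemma}

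\begin{proof}
(a) If $C$ is the Gram matrix of unit vectors $v_x$, then $C/N$ has the same non-zero eigenvalues as $\frac1N\sum_xv_xv_x^\ast$. The matrix $C\circ C'$ is the Gram matrix of the vectors $v_x\otimes v_x'$, so the claim is the subadditivity of the von Neumann entropy.

(b) We have $C_u=\sum_{r\geq0}\pi_rC^{\circ r}$, where $\pi$ is the Poisson distribution with mean $u$. The entropy of a mixture exceeds the average entropy by at most the Shannon entropy $H(\pi)$ of the weights. Together with (a), this gives $h(C_u)\leq u\,h(C)+H(\pi)$. Comparing $\pi$ with the distribution $(2^{-r-1})_{r\geq0}$ yields $H(\pi)\leq(1+u)\log2$.

(c) Testing with the constant vector shows that the largest eigenvalue $p$ of $C/N$ is at least $1-\eta$. Now use $h(C)\leq\log2+(1-p)\log N$.
\end{proof}

For $k\geq2$ let $\Omega_k\subset\IF_2$ be the set of the $N=2^k$ words of length $k$ in the letters $a$ and $b$. We index the matrix units of $M_N(\IC)$ by $\Omega_k$ and put
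\begin{equation*}
\rho_k=\sum_{g,g'\in\Omega_k}E_{gg'}\otimes\lambda(g^{-1}g')\in M_N(\IC)\otimes\cM.
\end{equation*}
Let $\Psi$ be the multiplier of a positive definite function $\phi$ with $\phi(e)=1$, and let $C=(\phi(g^{-1}g'))_{g,g'\in\Omega_k}$. With the unitary $V=\sum_gE_{gg}\otimes\lambda(g)$, the usual passage from Fourier to Schur multipliers reads $(\id\otimes\Psi)\rho_k=V^\ast(C\otimes\un)V$. Hence
\begin{equation}\label{eq:transfer}
D((\id\otimes\Psi)\rho_k\Vert\un)=k\log2-h(C).
\end{equation}
Taking $\phi=1$ shows that $\rho_k$ is a density with $D(\rho_k\Vert\un)=k\log2$. Its equilibrium is $(\id\otimes\tau)\rho_k=\un$.

\begin{lemma}\label{lem:slow}
There is a universal constant $c$ such that the matrices $G_t=(e^{-t\psi(g^{-1}g')})_{g,g'\in\Omega_k}$ satisfy
\begin{equation*}
h(G_t)\leq c(1+t)(\log k)^2\qquad\text{for all }t\geq0,\ k\geq2.
\end{equation*}
\end{lemma}

\begin{proof}
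Let $J=\lceil2\log_2k\rceil$. Write $G_t=G^{(1)}\circ\dots\circ G^{(J)}\circ G'$, where $G^{(j)}$ is the matrix of $e^{-6t(1-\phi_j)}$ and $G'$ collects the factors with $j>J$.

The matrix $(\phi_j(g^{-1}g'))$ is the Gram matrix of the vectors $U_j(g)v_j$, so its rank is at most $2^{6j+11}$. Lemma \ref{lem:correlation} (b) gives
\begin{equation*}
h(G^{(j)})\leq\big(6t(6j+11)+1+6t\big)\log2=\big(1+36t(j+2)\big)\log2.
\end{equation*}
Since $\abs{g^{-1}g'}\leq2k$, Lemma \ref{lem:representations} (a) shows that the entries of $G'$ are at least $1-96tk\,2^{-J}\geq1-96t/k$. By Lemma \ref{lem:correlation} (c), $h(G')\leq(1+96t)\log2$. Adding these bounds with Lemma \ref{lem:correlation} (a), we obtain $h(G_t)=O((1+t)J^2)$.
\end{proof}

\subsection{Failure of the complete inequality}

We can now compare the plain and the amplified semigroups.

\begin{theorem}\label{thm:hyper}
The semigroup $(S_t)$ is primitive and its generator has compact resolvent on $L^2(\cM,\tau)$. It satisfies
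\begin{equation*}
\norm{S_t}_{L^2\to L^4}\leq1\quad(t\geq3),\qquad\norm{S_t-\tau}_{L^1\to L^\infty}\leq2^{4-t}\quad(t\geq4).
\end{equation*}
However, $\alpha_n(S)=O((\log\log n)^2/\log n)$, so $(S_t)$ does not satisfy the complete MLSI.
\end{theorem}

\begin{proof}
Primitivity, compactness and the $L^1\to L^\infty$ bound follow from Lemma \ref{lem:ultra}. Let $t\geq3$ and $A=z\un+B$ with $\tau(B)=0$. The same lemma gives $y:=\norm{S_tB}_\infty\leq\frac12\norm B_2$. In the expansion of $\norm{z\un+S_tB}_4^4$ the terms of first order in $S_tB$ have trace zero, so
\begin{equation*}
\norm{S_tA}_4^4\leq\abs z^4+6\abs z^2y^2+4\abs zy^3+y^4\leq(\abs z^2+4y^2)^2\leq\norm A_2^4.
\end{equation*}

For $n\geq4$ let $k=\lfloor\log_2n\rfloor$. We test the MLSI on $\rho_k$ at time $1$. By \eqref{eq:transfer} and Lemma \ref{lem:slow},
\begin{equation*}
e^{-\alpha_n(S)}\geq e^{-\alpha_{2^k}(S)}\geq1-\frac{2c(\log k)^2}{k\log2},
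\end{equation*}
which gives the bound on $\alpha_n(S)$.
\end{proof}

Jumping by the map $S_T$ for a large fixed time $T$ adds positive curvature to this example.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there exists a primitive tracially symmetric quantum Markov semigroup $(P_t)$ with bounded generator on the von Neumann algebra of $\IF_2$ with the following properties.
\begin{enumerate}[(a)]
\item Its intertwining curvature is at least $\frac12-\epsilon$. In particular, $\GE_\Lambda(\frac12-\epsilon,\infty)$ holds for every operator mean function $\Lambda$.
\item It satisfies $\MLSI(1-\epsilon)$.
\item There is a constant $c_\epsilon$ such that for all $k\geq2$ and $t\geq0$,
\begin{equation*}
D((\id\otimes P_t)\rho_k\Vert\un)\geq\left(1-c_\epsilon(1+t)\frac{(\log k)^2}k\right)D(\rho_k\Vert\un).
\end{equation*}
Consequently $\alpha_n(P)=O((\log\log n)^2/\log n)$, and $(P_t)$ does not satisfy the complete MLSI.
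\end{enumerate}
\end{theorem}

\begin{proof}
Choose $T$ with $2^{4-T}=\epsilon/21$ and let $P_t=e^{-t(\id-S_T)}$. By Lemma \ref{lem:ultra}, $S_T$ is a unital $\frac\epsilon{21}$-randomizing jump map. Primitivity and (a) follow from Theorem \ref{thm:randomizing}, and (b) follows from Lemma \ref{lem:MLSI}.

The map $P_t$ is the multiplier of $\exp(-t(1-e^{-T\psi}))$. Therefore \eqref{eq:transfer}, Lemma \ref{lem:correlation} (b) applied to $G_T$, and Lemma \ref{lem:slow} give
\begin{equation*}
D((\id\otimes P_t)\rho_k\Vert\un)\geq k\log2-ct(1+T)(\log k)^2-(1+t)\log2.
\end{equation*}
This is the inequality in (c). The bound on $\alpha_n(P)$ follows by taking $t=1$, as in the previous proof.
\end{proof}

\begin{corollary}\label{cor:square}
There exists a tracially symmetric quantum Markov semigroup that satisfies $\MLSI(\frac12)$, but whose tensor square does not satisfy $\MLSI(\alpha)$ for any $\alpha>0$.
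\end{corollary}

\begin{proof}
Take $(P_t)$ from Theorem \ref{thm:main} with $\epsilon=\frac14$, and let $\mathcal R$ be the hyperfinite II$_1$ factor. The semigroup $P_t\oplus\id$ on $\cM\oplus\mathcal R$ satisfies $\MLSI(\frac12)$, because the second summand does not contribute to $D(\rho\Vert E\rho)$. Its tensor square has $\id_{\mathcal R}\otimes P_t$ as a direct summand, and $\mathcal R$ contains every $M_{2^k}(\IC)$ as a unital subalgebra.
\end{proof}

\begin{remark}
By part (c), the entropy with an $n$-dimensional reference system can stay almost constant for all times $t=o(\log n/(\log\log n)^2)$. This time scale is optimal up to the doubly logarithmic factor. Indeed, the exponential series gives $\norm{P_t-\tau}_{L^1\to L^1}\leq2e^{-(1-\epsilon)t}$, and amplification increases this norm by a factor of at most $n^2$. Thus every density is close to equilibrium in trace norm after a time of order $\log n$.
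\end{remark}

\begin{remark}
Semigroups of Fourier multipliers have non-negative curvature in the complete sense \cite{WZ21,BGJ23}. Brannan, Gao and Junge \cite{BGJ22} deduce the complete MLSI from a complete curvature bound and convergence of the semigroup to $\tau$ in the completely bounded $L^1\to L^\infty$ norm. Theorem \ref{thm:hyper} shows that the ordinary $L^1\to L^\infty$ norm does not suffice in their criterion.
\end{remark}

\section{Curvature conditions for tensor products on matrix algebras}\label{sec:matrix}

In this section we show that curvature bounds do not tensorize in finite dimensions. We use a randomizing map that acts on a basis of maximally entangled states like a weighted graph with few triangles. A slight imbalance in the vertex degrees makes this graph negatively curved, while Theorem \ref{thm:randomizing} is insensitive to it.

\subsection{A negatively curved graph inside an amplification}

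Let $d=2^l$ and $G=\IZ_2^{2l}$, and let $W_g\in M_d(\IC)$, $g\in G$, be the tensor products of Pauli matrices. They are self-adjoint unitaries, they form an orthonormal basis of $L^2(M_d(\IC),\tau)$, and $W_gW_{g'}$ is a multiple of $W_{g+g'}$. Every probability measure $\nu$ on $G$ defines a unital jump map
\begin{equation*}
\Phi_\nu(A)=\sum_{g\in G}\nu(g)W_gAW_g.
\end{equation*}
Aubrun \cite[Theorem 2]{Aub09} proved that for $\eta\in(0,1)$ one can choose $\nu$ such that $\Phi_\nu$ is $\eta$-randomizing and $\abs{\supp\nu}\leq c_0\,\eta^{-2}d(\log d)^6$, where $c_0$ is a universal constant.

\begin{lemma}\label{lem:triangles}
For every $\eta\in(0,\frac12)$ there exist $d$ and $\nu$ such that $\Phi_\nu$ is $\eta$-randomizing, $\nu(0)=0$ and $(\nu\ast\nu)(\{0\}\cup\supp\nu)\leq\eta$.
\end{lemma}

\begin{proof}
Let $d$ be large and let $\nu$ be given by Aubrun's theorem, with support $\Sigma$. The eigenvalues of $\Phi_\nu$ on the matrices $W_g$, $g\neq0$, are the non-trivial Fourier coefficients of $\nu$, and they have modulus at most $\eta$. By Parseval's identity, $(\nu\ast\nu)(0)=\sum_g\nu(g)^2\leq d^{-2}+\eta^2$.

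Translating $\nu$ by $g$ does not change $\nu\ast\nu$. It replaces $\Phi_\nu$ by $W_g\Phi_\nu(\cdot)W_g$, which is again $\eta$-randomizing. Since $\sum_g(\nu\ast\nu)(\Sigma+g)=\abs\Sigma\leq d^2/2$, there is $g\notin\Sigma$ with $(\nu\ast\nu)(\Sigma+g)\leq2\abs\Sigma/d^2$. As $\abs\Sigma=o(d^2)$, the translate by $g$ has the required properties for large $d$.
\end{proof}

Fix $\theta=\frac1{300}$ and $\eta=\theta/10$, take $d$ and $\nu$ from Lemma \ref{lem:triangles}, and let $n=2d$. With $w_1=1-\theta$, $w_2=1+\theta$ and $w=\operatorname{diag}(w_1,w_2)$, define a jump map on $M_n(\IC)=M_2(\IC)\otimes M_d(\IC)$ by
\begin{equation*}
\Phi(A\otimes B)=\tau(wA)\,w\otimes\Phi_\nu(B),
\end{equation*}
and let $\cL=\cL_\Phi$. For a positive block matrix $A=(A_{ij})$ we have $\Phi(A)=w\otimes\Phi_\nu(\frac12(w_1A_{11}+w_2A_{22}))$, and hence
\begin{equation*}
(1-\theta)^2(1-\eta)\tau(A)\un\leq\Phi(A)\leq(1+\theta)^2(1+\eta)\tau(A)\un.
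\end{equation*}
Thus $\Phi$ is $\frac1{100}$-randomizing. By Theorem \ref{thm:randomizing}, $\cL$ generates a primitive semigroup with intertwining curvature at least $\frac14$.

\begin{lemma}\label{lem:negative}
If $\Lambda$ is the logarithmic or the arithmetic mean, then the semigroup generated by $\cL\otimes\id$ on $M_n(\IC)\otimes M_n(\IC)$ does not satisfy $\GE_\Lambda(0,\infty)$.
\end{lemma}

\begin{proof}
Let $B_0\in M_d(\IC)\otimes M_d(\IC)$ be the projection onto $d^{-1/2}\sum_ie_i\otimes e_i$, and let $B_g=(W_g\otimes\un)B_0(W_g\otimes\un)$. For $x=(i,g)$ in $X=\{1,2\}\times G$ put $p_x=E_{ii}\otimes B_g\in M_n(\IC)\otimes M_d(\IC)$. These are rank-one projections with sum $\un$, and
\begin{equation*}
(\Phi\otimes\id)(p_x)=\sum_{y\in X}q(x,y)p_y,\qquad q((i,g),(i',g'))=\frac12w_iw_{i'}\nu(g+g').
\end{equation*}
We identify a function $f$ on $X$ with $\sum_xf(x)p_x$. On this subalgebra, $\cL\otimes\id$ acts as the graph Laplacian $Lf(x)=\sum_yq(x,y)(f(x)-f(y))$. The vertex $(i,g)$ has degree $w_i$.

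We first show that this graph has negative Bakry--Émery curvature at $o=(1,0)$. Let $f(o)=0$, let $f=1$ on the set $\{1,2\}\times\supp\nu$ of neighbors of $o$, and let $f=2$ elsewhere. Then $\Gamma(f)(o)=w_1/2$ and $Lf(o)=-w_1$, and every neighbor $y$ of $o$ satisfies
\begin{equation*}
\Gamma(f)(y)+Lf(y)=\frac12\sum_zq(y,z)\left((f(z)-2)^2-1\right).
\end{equation*}
For $\Gamma_2(f)=\Gamma(f,Lf)-\frac12L\Gamma(f)$ we therefore get
\begin{align*}
4\Gamma_2(f)(o)&=2\sum_yq(o,y)\big(\Gamma(f)(y)+Lf(y)-\Gamma(f)(o)-Lf(o)\big)\\
&=w_1^2+\sum_{y,z}q(o,y)q(y,z)\left((f(z)-2)^2-1\right).
\end{align*}
For $z=(i,g)$ one has $\sum_yq(o,y)q(y,z)=\frac12w_1(1+\theta^2)w_i(\nu\ast\nu)(g)$. Moreover, $(f(z)-2)^2$ is at most $4$ and vanishes unless $g\in\{0\}\cup\supp\nu$. Thus
\begin{equation*}
4\Gamma_2(f)(o)\leq w_1^2+w_1(1+\theta^2)(4\eta-1)\leq w_1(4\eta-\theta)<0.
\end{equation*}
Hence $\Gamma(e^{-tL}f)(o)>e^{-tL}\Gamma(f)(o)$ for some $t>0$. If $u\colon X\to(0,\infty)$ is close enough to the indicator function of $o$, then
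\begin{equation}\label{eq:graph_violation}
\sum_xu(x)\Gamma(e^{-tL}f)(x)>\sum_x(e^{-tL}u)(x)\Gamma(f)(x).
\end{equation}

One further qubit transfers this inequality to the mean $\Lambda$. In $M_n(\IC)\otimes M_d(\IC)\otimes M_2(\IC)$ let
\begin{equation*}
A=f\otimes(E_{12}+E_{21}),\qquad\rho=u\otimes\operatorname{diag}(1,\delta),\qquad\delta>0.
\end{equation*}
In the calculus of the jump map $\Phi\otimes\id$, the definition of the inner product gives
\begin{equation*}
\norm{(p_x\otimes E_{ii})(\partial A)(p_y\otimes E_{jj})}^2=\frac1{4\abs X}q(x,y)(f(x)-f(y))^2
\end{equation*}
for $i\neq j$, and zero for $i=j$. By \eqref{eq:weighted_norm} and the symmetry of $q$ and $\Lambda$,
\begin{equation*}
\norm{\partial A}_{\Lambda,\rho}^2=\frac1{2\abs X}\sum_{x,y}q(x,y)(f(x)-f(y))^2\Lambda(u(x),\delta u(y)).
\end{equation*}
Both means satisfy $\Lambda(s,\delta s')/\Lambda(1,\delta)\to s$ as $\delta\to0$, for all $s,s'>0$. Therefore
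\begin{equation*}
\lim_{\delta\to0}\frac{\norm{\partial A}_{\Lambda,\rho}^2}{\Lambda(1,\delta)}=\frac1{\abs X}\sum_xu(x)\Gamma(f)(x).
\end{equation*}
This identity holds for all real $f$ and strictly positive $u$, and the semigroup acts on $A$ and $\rho$ by applying $e^{-tL}$ to $f$ and $u$. So \eqref{eq:graph_violation} shows that $\GE_\Lambda(0,\infty)$ fails for small $\delta$.
\end{proof}

\subsection{Products of primitive semigroups}

It remains to replace the identity semigroup on the second factor by a primitive one. For tensor squares we use the following observation.

\begin{lemma}\label{lem:add_depolarizing}
Let $\cM$ be finite-dimensional, let $\Psi$ be a jump map on $\cM$ and let $\kappa>0$. If $\cL_\Psi$ has non-negative intertwining curvature, then $\cL_\Psi+\kappa(\id-\tau)$ has intertwining curvature at least $\kappa/2$.
\end{lemma}

\begin{proof}
Let $\cH_1$ be the bimodule of $\Psi$ and $\vec\cL_1$ an operator that realizes its curvature bound. Let $\cH_2=\cM\otimes\cM$ with $(\xi\vert\xi')=\frac\kappa2(\tau\otimes\id)(\xi^\ast\xi')$, and let $\vec\cL_2=\cL_\Psi\otimes\id+\id\otimes\cL_\Psi$. This operator commutes with $\cJ$ and satisfies $\vec\cL_2\partial=\partial\cL_\Psi$. For the pair $(\vec\cL_2,\cL_\Psi)$, the left side of \eqref{eq:Bochner} is $\kappa(\tau\otimes\id)$ applied to the carré du champ of $\vec\cL_2$ at $\xi$, which is positive.

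Since $2\kappa(\xi\vert\xi)-\kappa(\id-\tau)((\xi\vert\xi))\geq\kappa(\xi\vert\xi)$, the operator $\vec\cL'=(\vec\cL_1\oplus\vec\cL_2)+\kappa$ satisfies \eqref{eq:Bochner} on $\cH_1\oplus\cH_2$ for the generator $\cL_\Psi+\kappa(\id-\tau)$ with $K=\kappa/2$. The bimodule $\cH$ of the jump map $\Psi+\kappa\tau$ embeds into $\cH_1\oplus\cH_2$ by $\iota\xi=(\xi,\xi)$. This bimodule map preserves $(\cdot\vert\cdot)$ and commutes with $\cJ$, and hence $(\xi\vert\iota^\ast\zeta)=(\iota\xi\vert\zeta)$. Moreover, $\vec\cL'\iota\partial A=\iota\partial(\cL_\Psi A+\kappa A)$ and $\partial\circ\tau=0$. So $\iota^\ast\vec\cL'\iota$ has all the required properties.
\end{proof}

\begin{theorem}\label{thm:matrix}
There exists $n\in\mathbb N$ such that the following statements hold for every $K\in\IR$.
\begin{enumerate}[(a)]
\item There are two primitive tracially symmetric quantum Markov semigroups on $M_n(\IC)$, both with intertwining curvature at least $1$, whose tensor product satisfies $\GE_\Lambda(K,\infty)$ neither for the logarithmic nor for the arithmetic mean. The second one can be taken to be depolarizing.
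\item There is a primitive tracially symmetric quantum Markov semigroup on $M_n(\IC)\oplus M_n(\IC)$ with intertwining curvature at least $1$ whose tensor square satisfies $\GE_\Lambda(K,\infty)$ for neither of these means.
\end{enumerate}
In (a), the second semigroup can also be replaced by the identity semigroup on $M_n(\IC)$.
\end{theorem}

\begin{proof}
Let $n$, $\Phi$ and $\cL$ be as above, and let $\Lambda$ be one of the two means.

(a) For $\kappa\geq0$ let $(P_t^\kappa)$ be generated by $\cL\otimes\id+\kappa\,\id\otimes(\id-\tau)$, which corresponds to the jump map $\Phi\otimes\id+\kappa\,\id\otimes\tau$. By Lemma \ref{lem:negative} there are $A$, $\rho$, $t$ and $\gamma>0$ such that
\begin{equation}\label{eq:violation}
\norm{\partial P_t^\kappa A}_{\Lambda,\rho}^2>e^{2\gamma t}\norm{\partial A}_{\Lambda,P_t^\kappa\rho}^2
\end{equation}
for $\kappa=0$. In finite dimensions, $\norm{\partial A}_{\Lambda,\rho}^2$ depends continuously on $A$, on the positive invertible element $\rho$ and on the jump map. Hence \eqref{eq:violation} holds with the same $\gamma$ for all sufficiently small $\kappa\in(0,1)$.

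Now speed up time by the factor $4/\kappa$, which multiplies all curvature bounds by $4/\kappa$. The two factors are then generated by $\frac4\kappa\cL$ and $4(\id-\tau)$. By Theorem \ref{thm:randomizing}, both are primitive and have intertwining curvature at least $1$. Their product violates $\GE_\Lambda(-4\gamma/\kappa,\infty)$. It remains to choose $\kappa$ so small that $-4\gamma/\kappa\leq K$ for both means. The last assertion of the theorem follows by speeding up $(P_t^0)$ instead.

(b) Give the two summands equal weight and let $\cL_\kappa=(\cL\oplus0)+\kappa(\id-\tau)$. The calculus of $\cL\oplus0$ is that of $\cL$, so $\cL\oplus0$ has non-negative intertwining curvature. For $\kappa>0$, the semigroup generated by $\cL_\kappa$ is primitive, and its intertwining curvature is at least $\kappa/2$ by Lemma \ref{lem:add_depolarizing}. For $\kappa=0$, the generator $\cL_\kappa\otimes\id+\id\otimes\cL_\kappa$ of the tensor square has $\cL\otimes\id$ as a direct summand. Extending $A$ by $0$ and $\rho$ by $\un$ to the other summands, we obtain \eqref{eq:violation} for the tensor square at $\kappa=0$. We conclude by continuity and rescaling as in (a).
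\end{proof}

\begin{remark}
Since intertwining curvature bounds imply all gradient estimates, the factors in Theorem \ref{thm:matrix} have entropic and Bakry--Émery curvature at least $1$, and the products do not have intertwining curvature at least $K$. So for each of the three notions, lower bounds for the factors give no lower bound for the product, even if the dimension is fixed.
\end{remark}

\end{document}
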